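\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newenvironment{pf}{\paragraph{{\sc Proof}}}{\qed\par\medskip}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\GRT}{\operatorname{GRT}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PKZ}{\Phi^{\mathrm{KZ}}}
\newcommand{\Pmin}{\Phi^{\min}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\aand}{\qquad\text{and}\qquad}

\begin{document}

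\title{A convergent rational Drinfeld associator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a Drinfeld associator with rational coefficients and a
positive radius of convergence. It is obtained by solving the pentagon and
hexagon equations one degree at a time, always retaining the solution of
smallest Euclidean length. The resulting series is even, and its coefficients
in degree $n$ are bounded by $2^n$. The proof carries the KZ associator to this
one by infinitely many Grothendieck--Teichm\"uller flows. It uses two
estimates: a linear bound for the Ihara action, and a majorant inequality which
limits the total loss of radius. The same argument shows that convergent
associators are dense over any subfield of $\C$, and applies to motivic and
cyclotomic associators. As an application, we integrate bounded, self--adjoint
solutions of the infinitesimal braid relations to unitary representations of
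braid groups.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $\A=\C\langle\!\langle A,B\rangle\!\rangle$ be the algebra of formal power
series in two noncommuting variables. A Drinfeld associator is a grouplike
element of $\A$ which satisfies the pentagon equation, and the hexagon equations
with braiding $e^{A/2}$. The first example, $\PKZ$, was obtained in \cite{Dr}
from the Knizhnik--Zamolodchikov (KZ) equations. It is an analytic object, and
can be evaluated on small elements of any Banach algebra. Its coefficients,
however, are multiple zeta values divided by powers of $2\pi i$, and are not
even real.

Drinfeld deduced from the existence of $\PKZ$ that there are associators with
rational coefficients. His argument is a formal one, and says nothing about the
size of these coefficients. This leaves open whether an associator can be both
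rational and convergent.

\subsection{}\label{ss:main}

In this paper we answer this question in the affirmative, and show that the
most economical way of constructing a rational associator produces a convergent
one. For $u\in\A$, let $u_n$ be its component of degree $n$, and $|u_n|$ the
length of $u_n$ for the Hermitian product in which the words in $A,B$ are
orthonormal. The {\it radius} of $u$ is the radius of convergence of
$\sum_n|u_n|x^n$, and $u$ is {\it convergent} if its radius is positive. Since
there are $2^n$ words of length $n$, this just means that the coefficients of
$u$ grow at most exponentially.

Once $\Phi_0,\ldots,\Phi_{n-1}$ are known, the associator equations are an
inhomogeneous linear system for $\Phi_n$. The solutions of the corresponding
homogeneous system form the degree $n$ part $\grt_n$ of the
Grothendieck--Teichm\"uller Lie algebra. Retaining the shortest solution
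therefore amounts to requiring that $\Phi_n$ be orthogonal to $\grt_n$.

\begin{thm}
There is a unique associator $\Pmin$ such that $\Pmin_n\perp\grt_n$ for all
$n\geq 1$. It has rational coefficients, is even, and satisfies
\begin{equation}\label{eq:main}
\sum_{n\geq 1}(n+1)\,|\Pmin_n|\,2^{-n}\leq\frac15
\end{equation}
In particular, $\Pmin(a,b)$ converges absolutely whenever $a,b$ are elements of
norm at most $1/3$ in a Banach algebra.
\end{thm}

Some rule for choosing $\Phi_n$ is needed. Indeed, $\grt_n\neq0$ for every odd
$n\geq3$ \cite[\S 6]{Dr}, so that there are rational associators whose
coefficients grow arbitrarily fast.

\subsection{}

The degree by degree construction of associators goes back to \cite{Dr}, and
was developed by Bar-Natan \cite{BN}. Alekseev--Podkopaeva--\v Severa bounded
the denominators which it requires \cite{APS}, Kurlin solved the equations in
closed form in the metabelian quotient \cite{Ku}, and Brown studied explicit
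rational solutions of the related double shuffle equations \cite{Br2}. The idea
of removing choices by means of the scalar product on words is not new either.
It is used for the motivic Lie algebra by Keilthy \cite{Ke} and by Dorigoni
{\it et al.} \cite{Do}, and is familiar in the theory of normal forms
\cite{Be}. We know of no earlier proof that any rational associator converges.

A real, even associator was built from Kontsevich's configuration space
integrals by Alekseev--Torossian and \v Severa--Willwacher \cite{AT,SW}. Such
integrals obey exponential bounds \cite{ADS}, which suggests another route to
the existence of a convergent rational associator, by perturbing a real one as
in \ref{ss:radius} below. That route would not single out an associator, and we
make no use of it.

\subsection{}

Our proof starts from an elementary remark: the shortest solution of a linear
system with rational coefficients is rational, and is no longer than any complex
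solution. It is therefore enough to have at hand, at the $n$th step, a
{\it complex} associator of controlled size which agrees with $\Pmin$ in degrees
less than $n$. No information on the structure of $\grt_n$, or on the
conditioning of the pentagon equation, is required.

We obtain these complex associators from $\PKZ$, by correcting one degree after
the other with the Grothendieck--Teichm\"uller group. The corrections are
imposed on us, and cannot be taken as small as we please. Each of them disturbs
the higher degrees and, being a substitution, shrinks the radius at which
estimates are available. The key point is that the amount removed from degree
$n$ pays both for the disturbance and for the loss of radius.

\subsection{}

Only one quantitative property of the group action enters this argument, and we
accordingly prove a general descent theorem. Besides Theorem \ref{ss:main}, it
gives the first two assertions below. The third describes how far the constant
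$2$ in \eqref{eq:main} could conceivably be lowered.

\begin{thm}\hfill
\begin{enumerate}
\item Any associator over a subfield $k\subset\C$ agrees, up to any prescribed
degree, with a convergent associator over $k$.
\item There are convergent rational motivic associators, and convergent rational
cyclotomic associators of every level.
\item The radius of an associator is at most $\pi$. If $k\not\subset\R$, there
are associators over $k$ whose radius is arbitrarily close to $\pi$.
\end{enumerate}
\end{thm}

We do not know the supremum of the radii of rational associators. By the above,
it lies between $1/2$ and $\pi$.

\subsection{Outline of the paper}

Section \ref{se:assoc} collects the facts we need on associators, and bounds the
components of $\PKZ$. In Section \ref{se:tame}, we introduce tame actions, check
that the Grothendieck--Teichm\"uller action is one, and prove that orthogonal
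reduction preserves convergence. The descent theorem is obtained in Section
\ref{se:descent}, and the theorems stated above in Section \ref{se:conv}.
Section \ref{se:braids} gives the application to unitary representations of
braid groups. The estimate for a single reduction step is proved in Appendix
\ref{app:step}.

\section{Drinfeld associators}\label{se:assoc}

\subsection{The defining equations \cite{Dr}}

Write $\A=\prod_{n\geq0}\A_n$, and let $\Delta$ be the coproduct on $\A$ for
which $A$ and $B$ are primitive. Let $\mathfrak t_d$ be the graded Lie algebra
with generators $t_{ij}=t_{ji}$, $1\leq i\neq j\leq d$, of degree one, and
relations
\begin{equation}\label{eq:inf braid}
[t_{ij},t_{ik}+t_{jk}]=0\aand[t_{ij},t_{kl}]=0
\end{equation}
for distinct $i,j,k,l$. An {\it associator} is a series $\Phi\in\A$ with
constant term $1$ such that
\begin{itemize}
\item[(A1)] $\Delta(\Phi)=\Phi\otimes\Phi$.
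\item[(A2)] $\Phi(A,B)\Phi(B,A)=1$.
\item[(A3)] If $C=-A-B$, then
\[e^{A/2}\,\Phi(C,A)\,e^{C/2}\,\Phi(B,C)\,e^{B/2}\,\Phi(A,B)=1\]
\item[(A4)] In the completion of $U\mathfrak t_4$,
\begin{multline*}
\Phi(t_{12},t_{23}+t_{24})\,\Phi(t_{13}+t_{23},t_{34})\\
=\Phi(t_{23},t_{34})\,\Phi(t_{12}+t_{13},t_{24}+t_{34})\,\Phi(t_{12},t_{23})
\end{multline*}
\end{itemize}
It is {\it even} if $\Phi_n=0$ for all odd $n$, and {\it defined over} a
subfield $k\subset\C$ if its coefficients lie in $k$.

\subsection{The Grothendieck--Teichm\"uller Lie algebra \cite{Dr}}\label{ss:grt}

For $n\geq1$, let $\grt_n\subset\A_n$ be the space of primitive elements $\psi$
such that
\begin{gather*}
\psi(A,B)+\psi(B,A)=0\\
\psi(C,A)+\psi(B,C)+\psi(A,B)=0
\end{gather*}
and
\begin{multline*}
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23})
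\end{multline*}
It is spanned by vectors with rational coefficients.\footnote{The definition in
\cite{Dr} includes a further equation, which is shown there to follow from
these.}

\begin{lem}
Let $\Phi$ be an associator. The degree $n$ components of {\rm(A1)--(A4)},
regarded as equations for $\Phi_n$, form an inhomogeneous linear system with
solution set $\Phi_n+\grt_n$. The coefficients of this system are rational
polynomials in those of $\Phi_1,\ldots,\Phi_{n-1}$.
\end{lem}
\begin{pf}
All substitutions in (A1)--(A4) preserve degrees, and all factors have constant
term $1$. A term of degree $n$ which involves $\Phi_n$ therefore involves only
the constant terms of the remaining factors. These terms give the equations
defining $\grt_n$.
\end{pf}

\subsection{The Ihara action}\label{ss:action}

Let $\GRT_1$ be the set of series with constant term $1$ which satisfy
(A1)--(A4), with the exponentials omitted from (A3). For $u\in\A$ and
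$g\in\GRT_1$, set
\[u\cdot g=g\,u(A,g^{-1}Bg)\]

\begin{thm}\cite[\S 5]{Dr}
This operation makes $\GRT_1$ a prounipotent group with Lie algebra
$\prod_n\grt_n$, acting linearly on $\A$. The action on the set of associators
is free and transitive.
\end{thm}

Differentiating, $\psi\in\grt_n$ acts on $\A$ by
\begin{equation}\label{eq:L}
L_\psi u=\psi u+D_\psi u
\end{equation}
where $D_\psi$ is the derivation given by $D_\psi A=0$ and $D_\psi B=[B,\psi]$.
In particular, $e^{L_\psi}$ maps associators to associators.

\subsection{}\label{ss:parity}

\begin{lem}
If $\Phi$ is an associator, so is $\Phi(-A,-B)$.
\end{lem}
\begin{pf}
Only (A3) needs checking. Inverting it, using (A2), and exchanging $A$ and $B$
gives
\[\Phi(A,B)\,e^{-A/2}\,\Phi(C,A)\,e^{-C/2}\,\Phi(B,C)\,e^{-B/2}=1\]
Now move the first factor to the end, and change the signs of $A,B,C$.
\end{pf}

\subsection{The KZ associator \cite{Dr,LM}}\label{ss:KZ}

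Let $G_0,G_1$ be the solutions on $(0,1)$ of
\[\frac{dG}{dz}=\frac{1}{2\pi i}\left(\frac Az+\frac B{z-1}\right)G\]
which are asymptotic to $z^{A/2\pi i}$ at $0$ and to $(1-z)^{B/2\pi i}$ at $1$
respectively. Then $\PKZ=G_1^{-1}G_0$ is an associator \cite[\S 2]{Dr}.

Call a word {\it admissible} if it is of the form
$w=A^{k_1-1}B\cdots A^{k_d-1}B$ with $d\geq1$ and $k_1\geq2$. Let $\ell(w)$ be
its length, $d(w)=d$, and
\[\zeta(w)=\sum_{m_1>\cdots>m_d>0}m_1^{-k_1}\cdots m_d^{-k_d}\]
For a set $I$ of positions in $w$, let $w^I$ be the word obtained by deleting the
letters in these positions, and $a(I),b(I)$ the numbers of letters $A,B$ which
are deleted. The formula of Le--Murakami \cite[Appendix]{LM} reads
\begin{equation}\label{eq:LM}
\PKZ=1+\sum_{w\text{ admissible}}(-1)^{d(w)}\frac{\zeta(w)}{(2\pi i)^{\ell(w)}}\,\reg(w)
\end{equation}
where $\reg(w)=\sum_I(-1)^{|I|}B^{b(I)}w^IA^{a(I)}$.

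\begin{lem}
We have $\PKZ_1=0$, $|\PKZ_2|=\sqrt2/24$ and, for any $n\geq2$,
\[|\PKZ_n|\leq(n-1)\,\zeta(n)\,\pi^{-n}\]
\end{lem}
\begin{pf}
By \eqref{eq:LM}, $\PKZ=1+[A,B]/24+\cdots$. If $\ell(w)=n$, then $\reg(w)$ is a
signed sum of $2^n$ words, so that $|\reg(w)|\leq2^n$. By the sum formula
\cite{Gr}, the positive numbers $\zeta(w)$ with $\ell(w)=n$ and $d(w)=d$ add up
to $\zeta(n)$, for each $d=1,\ldots,n-1$. The bound follows.
\end{pf}

\section{Tame actions and orthogonal reduction}\label{se:tame}

In this section, we isolate the property of the operators \eqref{eq:L} which we
need, and show that it forces the degree by degree normalisation of a convergent
series to converge.

\subsection{Tame actions}\label{ss:tame}

Let $E=\prod_{m\geq0}E_m$ be a product of finite--dimensional Hermitian spaces,
with $E_0$ spanned by a unit vector $\one$. Convergence of elements of $E$ is
defined as in \ref{ss:main}. A {\it tame action} on $E$ consists of subspaces
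$\g_n\subset E_n$, $n\geq1$, and, for each $\psi\in\g_n$, of a linear operator
$L_\psi$ on $E$ which is homogeneous of degree $n$, such that
\begin{itemize}
\item[(T1)] $L_\psi\one=\psi$.
\item[(T2)] $|L_\psi u|\leq(m+1)\,|\psi|\,|u|$ for any $u\in E_m$.
\end{itemize}
If $u_0=\one$ and $\psi\in\g_n$, then $e^{L_\psi}u$ agrees with $u$ in degrees
less than $n$, and its component of degree $n$ is $u_n+\psi$.

\begin{rem}
If (T2) holds with an additional constant factor $K$ on the right, it holds as
stated once the norm of each $E_m$, $m\geq1$, is multiplied by $K$. This changes
neither orthogonality nor convergence.
\end{rem}

\subsection{}\label{ss:ihara tame}

\begin{prop}
The operators \eqref{eq:L} define a tame action on $\A$, with $\g_n=\grt_n$.
\end{prop}
\begin{pf}
(T1) is clear. Let $w=w_1\cdots w_m$ be a word. Set $\epsilon_j=1$ if $w_j=B$
and $\epsilon_j=0$ if $w_j=A$, and let $\epsilon_0=1$, $\epsilon_{m+1}=0$. Then
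\[L_\psi w=\sum_{j=0}^m(\epsilon_j-\epsilon_{j+1})\;
w_1\cdots w_j\,\psi\,w_{j+1}\cdots w_m\]
For a fixed $j$, the $j$th summands corresponding to distinct words $w$ are
orthogonal, and have length at most $|\psi|$. The restriction of $L_\psi$ to
$\A_m$ is thus a sum of $m+1$ operators of norm at most $|\psi|$.
\end{pf}

\subsection{Majorants}\label{ss:majorant}

Fix a tame action on $E$. For $u\in E$ and $r>0$, set
\[\wh u(x)=\sum_{m\geq0}|u_m|\,x^{m+1}\aand
\|u\|_r=\wh u\,'(r)=\sum_{m\geq0}(m+1)\,|u_m|\,r^m\]
For real power series, write $F\preceq G$ if $G-F$ has nonnegative coefficients.

\begin{lem}
Let $\psi\in\g_n$, $a=|\psi|$ and $\tau(x)=x(1-nax^n)^{-1/n}$. Then, for any
$u\in E$,
\begin{align}
\bigl((e^{L_\psi}-1)u\bigr)^{\wedge}&\preceq\wh u\circ\tau-\wh u\label{eq:maj 1}\\
\bigl((e^{L_\psi}-1-L_\psi)\one\bigr)^{\wedge}&\preceq\tau-x-ax^{n+1}\label{eq:maj 2}
\end{align}
In particular, $(e^{L_\psi}u)^\wedge\preceq\wh u\circ\tau$, and $e^{L_\psi}u$ is
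convergent if $u$ is.
\end{lem}
\begin{pf}
Let $\partial=ax^{n+1}d/dx$. By (T2), $(L_\psi u)^\wedge\preceq\partial\wh u$.
Since $\partial$ preserves $\preceq$, it follows that
$(L_\psi^ju)^\wedge\preceq\partial^j\wh u$ for all $j$. The time one flow of
$\partial$ is $\tau$, so that $e^\partial F=F\circ\tau$ for any series $F$.
Dividing by $j!$ and summing over $j\geq1$ gives \eqref{eq:maj 1}. Taking
$u=\one$, for which $\wh u=x$, and summing over $j\geq2$ gives \eqref{eq:maj 2}.
\end{pf}

\subsection{Reduction in one degree}\label{ss:step}

Let $u\in E$ be such that $u_0=\one$. For $n\geq1$, write
\[u=\one+u_{<n}+u_{\geq n}\qquad\text{where}\qquad u_{<n}=u_1+\cdots+u_{n-1}\]
Let $-\psi$ be the orthogonal projection of $u_n$ onto $\g_n$, and define the
{\it reduction of $u$ in degree $n$} by
\[R_n(u)=e^{L_\psi}u\]
It agrees with $u$ in degrees less than $n$, and its component of degree $n$ is
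orthogonal to $\g_n$. The next estimate is proved in Appendix \ref{app:step}.

\begin{prop}
Assume that $\|u_{<n}\|_r+2\|u_{\geq n}\|_r\leq1/5$, and set $v=R_n(u)$ and
$\beta=(n+1)|u_n|r^n$. Then there is an $s$ with $re^{-\beta/(n+1)}\leq s\leq r$
such that
\begin{align}
\|v_{<n+1}\|_s&\leq\|u_{<n}\|_r+\beta\label{eq:head}\\
\|v_{\geq n+1}\|_s&\leq\|u_{\geq n}\|_r-\beta/2\label{eq:tail}
\end{align}
\end{prop}

\subsection{Reduction in all degrees}\label{ss:reduction}

Fix $N\geq1$, and define $u^{(n)}$ for $n\geq N$ by $u^{(N)}=u$ and
$u^{(n+1)}=R_n(u^{(n)})$. Each component of $u^{(n)}$ is eventually independent
of $n$. Denote the limit by $R_{\geq N}(u)$. It agrees with $u^{(n)}$ in degrees
less than $n$, and its component of degree $n$ is orthogonal to $\g_n$, for
every $n\geq N$.

\begin{thm}
If $\|u_{<N}\|_r+2\|u_{\geq N}\|_r\leq1/5$, then
\[\|R_{\geq N}(u)-\one\|_\rho\leq\frac15\qquad\text{where}\qquad
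\rho=r\exp\left(-\frac1{5(N+1)}\right)\]
In particular, $R_{\geq N}(u)$ is convergent whenever $u$ is.
\end{thm}
\begin{pf}
Adding \eqref{eq:head} to twice \eqref{eq:tail} shows that the hypothesis of
Proposition \ref{ss:step} passes from $(u,n,r)$ to $(v,n+1,s)$. We may therefore
apply that proposition repeatedly, starting from $r_N=r$. This gives radii $r_n$
and numbers $\beta_n\geq0$ such that $\|u^{(n)}_{<n}\|_{r_n}\leq1/5$,
\[r_{n+1}\geq r_n\,e^{-\beta_n/(N+1)}\aand
\|u^{(n+1)}_{\geq n+1}\|_{r_{n+1}}\leq\|u^{(n)}_{\geq n}\|_{r_n}-\beta_n/2\]
Summing the last inequality gives
$\sum_n\beta_n\leq2\|u_{\geq N}\|_r\leq1/5$, so that $r_n\geq\rho$ for all $n$.
Thus
\[\|R_{\geq N}(u)_{<n}\|_\rho=\|u^{(n)}_{<n}\|_\rho\leq1/5\]
and the first assertion follows by letting $n\to\infty$. If $u$ is convergent,
the hypothesis holds for all small enough $r$, which proves the second.
\end{pf}

\section{Descent of convergent points}\label{se:descent}

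\subsection{Rational orbits}\label{ss:orbits}

Assume now that each $E_m$ comes with an orthogonal basis whose vectors have the
same length, and that each $\g_n$ is spanned by vectors with rational
coordinates. We call a set $X$ of elements of $E$ with constant term $\one$ a
{\it rational orbit} if
\begin{itemize}
\item[(O1)] $X$ is defined by polynomial equations with rational coefficients in
the coordinates of the components of positive degree.
\item[(O2)] $e^{L_\psi}X\subset X$ for any $n\geq1$ and $\psi\in\g_n$.
\item[(O3)] If $u,v\in X$ agree in degrees less than $n$, then $v_n-u_n\in\g_n$.
\end{itemize}
By Lemma \ref{ss:grt} and Theorem \ref{ss:action}, the associators form a
rational orbit in $\A$.

\begin{rem}
(O2) and (O3) hold whenever $X$ is an orbit of a prounipotent group whose Lie
algebra is $\prod_n\g_n$, acting by the operators $L_\psi$. Indeed, if $u\neq v$
lie in $X$, then $v=e^{L_\psi}u$ for a nonzero $\psi\in\prod_n\g_n$, and the
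lowest component of $v-u$ is that of $\psi$.
\end{rem}

\subsection{}\label{ss:descent}

\begin{thm}
Let $X$ be a rational orbit which contains a convergent element. Let $w\in X$
and $N\geq1$, and assume that $w_1,\ldots,w_{N-1}$ have coordinates in a
subfield $k\subset\C$.
\begin{enumerate}
\item There is a unique $v\in X$ such that $v_n=w_n$ for $n<N$, and
$v_n\perp\g_n$ for $n\geq N$.
\item $v$ is convergent.
\item The coordinates of $v$ lie in $k$.
\end{enumerate}
\end{thm}
\begin{pf}
If two elements satisfying the conditions in (1) first differed in degree $n$,
then $n\geq N$, and their difference in that degree would lie in
$\g_n\cap\g_n^\perp=0$ by (O3). This proves uniqueness.

Let $u\in X$ be convergent. For $n=1,\ldots,N-1$ in turn, replace $u$ by
$e^{L_\psi}u$, where $\psi=w_n-u_n$ lies in $\g_n$ by (O3). By (O2) and Lemma
\ref{ss:majorant}, we obtain a convergent $u\in X$ which agrees with $w$ in
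degrees less than $N$. Set $v=R_{\geq N}(u)$. The elements $u^{(n)}$ of
\ref{ss:reduction} lie in $X$ by (O2). So does $v$, because each equation of $X$
involves finitely many coordinates. This proves (1), and (2) follows from
Theorem \ref{ss:reduction}.

Let $\sigma$ be an automorphism of $\C$ which fixes $k$, acting on coordinates.
It preserves $X$ by (O1). It also preserves each $\g_n^\perp$, which is cut out
by linear equations with rational coefficients. By uniqueness, $\sigma(v)=v$.
Since the fixed field of $\operatorname{Aut}(\C/k)$ is $k$, (3) follows.
\end{pf}

\section{Convergence theorems}\label{se:conv}

\subsection{Proof of Theorem \ref{ss:main}}\label{ss:proof}

The rational orbit of associators contains $\PKZ$, which is convergent by Lemma
\ref{ss:KZ}. Theorem \ref{ss:descent}, with $N=1$ and $k=\Q$, shows that $\Pmin$
exists, and is unique, rational and convergent. By Lemma \ref{ss:parity} and
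uniqueness, $\Pmin(-A,-B)=\Pmin(A,B)$, so that $\Pmin$ is even.

We turn to the bound \eqref{eq:main}. Note first that $\grt_1=\grt_2=0$: the
antisymmetric primitive elements of these degrees are the multiples of $A-B$ and
$[A,B]$, which violate the linearised pentagon and hexagon equations
respectively. Hence $\Pmin=R_{\geq3}(\PKZ)$.

Take $r=0.53$ and $x=0.17$, so that $r/\pi<x$. By Lemma \ref{ss:KZ},
\begin{align*}
\|\PKZ_{<3}\|_r&=\frac{\sqrt2}8\,r^2<0.05\\
\|\PKZ_{\geq3}\|_r&\leq\zeta(3)\sum_{n\geq3}(n^2-1)x^n
=\zeta(3)\,\frac{x^3(8-9x+3x^2)}{(1-x)^3}<0.07
\end{align*}
Since $0.05+2\cdot0.07<1/5$, Theorem \ref{ss:reduction} applies with $N=3$. It
gives $\|\Pmin-1\|_\rho\leq1/5$ for $\rho=0.53\,e^{-1/20}>1/2$, and therefore
\eqref{eq:main}.

Finally, if $\|a\|,\|b\|\leq1/3$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:Banach}
\|\Pmin_n(a,b)\|\leq2^{n/2}\,|\Pmin_n|\,3^{-n}\leq|\Pmin_n|\,2^{-n}
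\end{equation}
for $n\geq1$, and the right--hand side is summable.\qed

\begin{rem}
By Lemma \ref{ss:grt}, $\Pmin_n$ is the shortest solution of a finite linear
system over $\Q$, which is determined by the preceding components. Thus $\Pmin$
can be computed by rational linear algebra alone, without reference to $\PKZ$.
\end{rem}

\subsection{Approximation}

Applying Theorem \ref{ss:descent} for an arbitrary $N$, and using Lemma
\ref{ss:parity} as above, gives the following.

\begin{cor}
Let $\Psi$ be an associator over a subfield $k\subset\C$, and $N\geq1$. There is
a convergent associator over $k$ which agrees with $\Psi$ in degrees less than
$N$, and is even if $\Psi$ is.
\end{cor}

\subsection{The largest radius}\label{ss:radius}

Over a field which is dense in $\C$, the corrections to $\PKZ$ can be taken
arbitrarily small, and the optimal result is much easier to obtain.

\begin{prop}\hfill
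\begin{enumerate}
\item The radius of any associator is at most $\pi$.
\item If $k\not\subset\R$ and $0<R<\pi$, there is an associator over $k$ of
radius at least $R$.
\end{enumerate}
\end{prop}
\begin{pf}
(1) An associator $\Phi$ is the exponential of a Lie series with no linear term.
The part of $\Phi_n$ which is linear in $B$ is therefore of the form
$c_n\ad(A)^{n-1}B$. For even $n$, the coefficient $c_n$ is the same for all
associators, and equal to $-\zeta(n)/(2\pi i)^n$ \cite{En1}. Since
\[|\ad(A)^{n-1}B|^2=\sum_j\binom{n-1}{j}^2=\binom{2n-2}{n-1}\]
we get $\limsup|\Phi_n|^{1/n}\geq1/\pi$.

(2) Choose $\pi>r_1>r_2>\cdots>R$, and set $u^{(1)}=\PKZ$. Assume that the
associator $u^{(n)}$ is defined over $k$ in degrees less than $n$. By Lemma
\ref{ss:grt}, the affine space $u^{(n)}_n+\grt_n$ is defined over $k$. Its
$k$--points are dense, because $k$ is dense in $\C$. We may thus choose
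$\psi\in\grt_n$ such that $u^{(n)}_n+\psi$ is defined over $k$, and so small that
the series $\tau$ of Lemma \ref{ss:majorant} converges at $r_{n+1}$, with
$\tau(r_{n+1})\leq r_n$. Then $u^{(n+1)}=e^{L_\psi}u^{(n)}$ satisfies
\[\wh{u^{(n+1)}}(r_{n+1})\leq\wh{u^{(n)}}(r_n)\]
The limit $\Phi$ of the $u^{(n)}$ is an associator over $k$ with
$\wh\Phi(R)\leq\wh{\PKZ}(r_1)$, which is finite by Lemma \ref{ss:KZ}.
\end{pf}

\subsection{Motivic associators \cite{DG,Br1}}

Let $\mathcal H$ be the graded $\Q$--algebra of motivic multiple zeta values
$\zm(w)$. To an algebra homomorphism $\chi:\mathcal H\to\C$ such that
$\chi(\zm(2))=-1/24$, attach the series obtained from \eqref{eq:LM} by replacing
$\zeta(w)/(2\pi i)^{\ell(w)}$ with $\chi(\zm(w))$. These series are the
{\it motivic associators}. They include $\PKZ$, are defined by equations with
rational coefficients, and form a single orbit under a closed subgroup of
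$\GRT_1$ whose Lie algebra is graded and defined over $\Q$ (see \cite[\S 5]{DG},
\cite[\S 2]{Br1} and \cite[Ch.~25]{An}).

\begin{cor}
There is a rational motivic associator satisfying \eqref{eq:main}. In
particular, there is an algebra homomorphism $\chi:\mathcal H\to\Q$ such that
\[\chi(\zm(2))=-1/24\aand|\chi(\zm(w))|\leq2^{\ell(w)}\]
for every admissible word $w$.
\end{cor}
\begin{pf}
Let $\g_n\subset\grt_n$ be the components of the above Lie algebra. They act
tamely by Proposition \ref{ss:ihara tame}, and the motivic associators form a
rational orbit by Remark \ref{ss:orbits}. The proof of rationality and of
\eqref{eq:main} in \ref{ss:proof} applies with $\g_n$ in place of $\grt_n$. The
last assertion holds because the coefficient of an admissible word $w$ in the
series attached to $\chi$ is $\pm\chi(\zm(w))$.
\end{pf}

\subsection{Cyclotomic associators \cite{En2}}

Fix a level $M\geq1$, and let $\A^{(M)}$ be the algebra of formal series in
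noncommuting variables $A$ and $B_j$, $j\in\Z/M\Z$. A cyclotomic associator is a
pair $(\Phi,\Psi)$, where $\Phi$ is an associator and $\Psi\in\A^{(M)}$ is a
grouplike solution of the mixed pentagon and octagon equations. These equations
have rational coefficients. The basic example is $(\PKZ,\Psi^{\mathrm{KZ}})$,
where $\Psi^{\mathrm{KZ}}$ is defined as in \ref{ss:KZ} from
\begin{equation}\label{eq:cyclotomic}
\frac{dG}{dz}=\frac1{2\pi i}\Biggl(\frac Az+\sum_j\frac{B_j}{z-e^{2\pi ij/M}}\Biggr)G
\end{equation}
We take the parameters in the octagon equation to be those of this example.

Enriquez proved that the cyclotomic associators form a single orbit under a
prounipotent group whose Lie algebra is graded and defined over $\Q$ \cite{En2}.
This Lie algebra consists of pairs $(\varphi,\psi)\in\A\oplus\A^{(M)}$, acting by
\[L_{(\varphi,\psi)}(\Phi,\Psi)=(L_\varphi\Phi,\ \psi\Psi+D_\psi\Psi)\]
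Here $D_\psi$ is the derivation with $D_\psi A=0$ and
$D_\psi B_j=[B_j,\psi^{(j)}]$, where $\psi^{(j)}$ is obtained from $\psi$ by
shifting the indices of the letters $B_l$ by $j$.

\begin{cor}
For every $M\geq1$, there is a cyclotomic associator $(\Phi,\Psi)$ of level $M$
such that $\Phi$ and $\Psi$ are rational and convergent.
\end{cor}
\begin{pf}
Take $\one=(1,1)$, and $E_m=\A_m\oplus\A_m^{(M)}$ for $m\geq1$, with the words
as an orthonormal basis. On $\A^{(M)}_m$, the operator
$\Psi\mapsto\psi\Psi+D_\psi\Psi$ is a sum of $2m+1$ insertion operators: one at
the beginning of a word, and one on either side of each letter. As in
\ref{ss:ihara tame}, each has norm at most $|\psi|$. Thus (T2) holds with an
additional factor $2$. By Remarks \ref{ss:tame} and \ref{ss:orbits}, the
cyclotomic associators form a rational orbit for a tame action.

By Theorem \ref{ss:descent}, it remains to see that $\Psi^{\mathrm{KZ}}$ is
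convergent. The series $u\in\A^{(M)}$ such that $\sum_m|u_m|<\infty$ form a
Banach algebra, in which the adjoint actions of the residues of
\eqref{eq:cyclotomic} at $0$ and $1$ have norm at most $1/\pi<1$. These
singularities are therefore nonresonant, and the Frobenius method gives the two
normalised solutions with values in this Banach algebra. Their ratio lies in it
as well.
\end{pf}

\section{Unitary representations of braid groups}\label{se:braids}

\subsection{}

Let $V$ be a Hilbert space with a unitary action of the symmetric group
$\mathfrak S_d$. Let $t_{ij}=t_{ji}$ be self--adjoint operators on $V$ of norm
at most $1$, which satisfy \eqref{eq:inf braid} and
$wt_{ij}w^{-1}=t_{w(i)w(j)}$ for $w\in\mathfrak S_d$. Set
$Y_j=\sum_{l<j}t_{lj}$. For any associator $\Phi$, the assignment
\begin{equation}\label{eq:braid}
\sigma_j\mapsto
\Phi(hY_j,ht_{j,j+1})^{-1}\;(j\ j+1)\;e^{ht_{j,j+1}/2}\;\Phi(hY_j,ht_{j,j+1})
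\end{equation}
defines an action of the braid group on $d$ strands by formal power series in
$h$ \cite[\S 5]{Dr}. Marin observed that this action is formally unitary when
$\Phi$ is real and $h$ is regarded as imaginary, and used this to construct
finite--dimensional unitary representations \cite{Ma}. Convergence makes it
possible to give $h$ a numerical value in \eqref{eq:braid} itself, in a range
which does not depend on $V$.

\begin{cor}
Take $\Phi=\Pmin$. For $|h|<1/(3d)$, the series \eqref{eq:braid} converge in
operator norm, and define a holomorphic family of representations of the braid
group on $V$. These are unitary when $h$ is purely imaginary.
\end{cor}
\begin{pf}
Let $S$ be the antiautomorphism of $\A$ given by $A\mapsto-A$, $B\mapsto-B$. It
preserves the length of homogeneous elements, and $S(\Phi)=\Phi^{-1}$ since
$\Phi$ is grouplike. The arguments of $\Phi$ in \eqref{eq:braid} have norm less
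than $1/3$, so all factors converge absolutely by \eqref{eq:Banach}. The braid
relations hold as identities of power series, and therefore for their sums.

If $a,b$ are skew--adjoint, then $\Phi(a,b)^*=S(\Phi)(a,b)=\Phi(a,b)^{-1}$,
because $\Phi$ has real coefficients. For imaginary $h$, every factor in
\eqref{eq:braid} is thus unitary.
\end{pf}

\appendix

\section{Proof of Proposition \ref{ss:step}}\label{app:step}

\subsection{Notation}

Let $v=e^{L}u$, where $L=L_\psi$ is as in \ref{ss:step}, and set
\[a=|\psi|\qquad b=|u_n|\qquad P=\wh{u_{<n}}\qquad Q=\wh{u_{\geq n}}\]
Since $u_n=v_n-\psi$ is an orthogonal decomposition, $a\leq b$ and
$|v_n|\leq b$. Set also
\[\eta=P'(r)\qquad t=Q'(r)\qquad\theta=(n+1)ar^n\qquad\beta=(n+1)br^n\]
By assumption $\eta+2t\leq1/5$, and therefore
\begin{equation}\label{eq:small}
0\leq\theta\leq\beta\leq t\leq1/10
\end{equation}

\subsection{The new radius}

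Let $\tau$ be as in Lemma \ref{ss:majorant}, and define
\[\lambda=(1+nar^n)^{1/n}\aand s=r/\lambda\]
Then $1-nas^n=\lambda^{-n}>0$. The series $\tau$ therefore converges at $s$, and
\begin{equation}\label{eq:tau}
\tau(s)=r\aand\tau'(s)=\lambda^{n+1}
\end{equation}
Since $1\leq\lambda\leq e^{ar^n}$, we have
\begin{equation}\label{eq:lambda}
1\leq\lambda^n\leq\lambda^{n+1}\leq e^\theta\leq e^\beta
\end{equation}
In particular, $re^{-\beta/(n+1)}\leq s\leq r$. Moreover,
\[\|v_{<n+1}\|_s=P'(s)+(n+1)|v_n|s^n\leq\eta+\beta\]
which is \eqref{eq:head}.

\subsection{Proof of \eqref{eq:tail}}

We have
\[v_{\geq n+1}=(e^L-1-L)\one+(e^L-1)u_{<n}+(e^L-1)u_{\geq n}+(u_{\geq n}-u_n)\]
The majorant of the last summand is $Q-bx^{n+1}$. By Lemma \ref{ss:majorant},
\[\wh{v_{\geq n+1}}\preceq
(\tau-x-ax^{n+1})+(P\circ\tau-P)+(Q\circ\tau-bx^{n+1})\]
The series $P,Q,\tau$ have nonnegative coefficients, so we may differentiate
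this inequality and evaluate it at $s$ by the chain rule. By \eqref{eq:tau}, this
gives $\|v_{\geq n+1}\|_s\leq T_1+T_2+T_3$, where
\[T_1=\lambda^{n+1}-1-\theta\lambda^{-n}\qquad
T_2=\eta\lambda^{n+1}-P'(s)\qquad
T_3=t\lambda^{n+1}-\beta\lambda^{-n}\]

The polynomial $P'$ has degree less than $n$ and nonnegative coefficients, so
that $P'(s)\geq\lambda^{-n}\eta$. For $0\leq y\leq1/10$, we have
\[e^y-1-y\leq0.6\,y^2\qquad e^y-1\leq1.1\,y\qquad1-e^{-y}\leq y\]
Combining these with \eqref{eq:small} and \eqref{eq:lambda}, we find
\begin{align*}
T_1&\leq(e^\theta-1-\theta)+\theta(1-e^{-\theta})\leq1.6\,\theta^2\leq1.6\,t\beta\\
T_2&\leq\eta\,(e^\beta-e^{-\beta})\leq2.1\,\eta\beta\\
T_3&\leq t-\beta+t(e^\beta-1)+\beta(1-e^{-\beta})\leq t-\beta+2.1\,t\beta
\end{align*}
Adding these, and using $\eta+2t\leq1/5$, gives
\[\|v_{\geq n+1}\|_s\leq t-\beta+2.1\,(\eta+2t)\,\beta\leq t-\beta/2\]
which is \eqref{eq:tail}.\qed

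\end{document}
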